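\documentclass{amsart}
\usepackage{amsthm}
\title{A Short Proof of the Recurrence Relations for Exceptional Hermite Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\hh}{\hat{h}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Deltahat}{\hat\Delta_f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
One application of Jacobi's Wronskian identity, followed by a comparison of
Hermite coefficients, proves the formula of G\'omez-Ullate, Kasman, Kuijlaars
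and Milson for the recurrence relations of the exceptional Hermite polynomials.
The proof covers every partition and every element of the stabilizer ring, and
it uses no chain of Darboux transformations.
\end{abstract}

\maketitle

\section{Introduction}

Exceptional Hermite polynomials are Wronskians of classical Hermite polynomials
in which all entries but one are held fixed \cite{GGM}. Their degree sequence
has gaps, and the three-term recurrence gives way to longer relations, in which
multiplication by a polynomial $f(x)$ acts as a difference operator in the
degree.

Relations of this kind were found for one-step exceptional families by Sasaki,
Tsujimoto and Zhedanov \cite{STZ} and by Miki and Tsujimoto \cite{MT}. Dur\'an
\cite{Duran} obtained them for the Hermite families as limits of discrete
relations. G\'omez-Ullate, Kasman, Kuijlaars and Milson \cite{GKKM} then gave a
formula for the difference operator belonging to any admissible $f$. It is
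built from a pair of differential operators $A,B$ and from the bispectral map
$\flat$, an idea going back to \cite{KR}.

The proof in \cite{GKKM} factors $A$ and $B$ into first order operators,
applies Crum's theorem \cite{Crum} to obtain intertwining relations at each
intermediate step, and computes $B\circ A$ and $A\circ B$ by induction. The
exceptional differential equation is then used to show that $B$ is injective on
the span of the exceptional polynomials. Odake's extension to the Laguerre and
Jacobi families \cite{Odake3} also rests on a Darboux chain. Kasman and Milson
\cite{KM} later constructed the recurrence operators by means of Wilson's
adelic Grassmannian.

The purpose of this note is to prove the formula of \cite{GKKM}
(Theorem~\ref{thm:main}) without any of these tools. The one substantial step
is to show that $B\circ A$ acts diagonally on the Hermite polynomials, and we
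observe that this \emph{is} Jacobi's identity for a suitable list of
functions (Proposition~\ref{prop:BA}). The theorem follows by comparing
coefficients, which also shows that the denominators in the formula cause no
poles. We assume only the Hermite differential equation, the three-term
recurrence and the derivative formula. Everything else, including Jacobi's
identity, is proved below.

The statement of Proposition~\ref{prop:BA} is in \cite{GKKM}, and it is an
instance of the polynomial supersymmetry relation for Darboux--Crum operators
\cite{BS}. What we have not found in the literature is the derivation given
here. The comparison of coefficients is an algebraic version of an argument of
Odake \cite[Proposition~1]{Odake2}, who used orthogonality and a Darboux chain.
The supplementary Proposition~\ref{prop:stab}, which supplies admissible
polynomials $f$, is a form of a Wronskian lemma of Reach \cite{Reach}.

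\section{Background}

\subsection{Hermite Polynomials}

Write $h_m=H_m(x)$ for the Hermite polynomial of degree $m\in\N_0$, put $h_m=0$
for $m<0$, and let $w=e^{-x^2}$. For $m\ge0$ one has \cite[\S5.5]{Szego}
\begin{gather}
  (wh_m')'=-2m\,wh_m, \label{eq:ode}\\
  xh_m=\tfrac12h_{m+1}+mh_{m-1},\qquad h_m'=2mh_{m-1}. \label{eq:rec}
\end{gather}

\subsection{Exceptional Hermite Polynomials}

Fix a partition $1\le\lambda_1\le\dots\le\lambda_\ell$ of $N$, and set
\[
  k_i=\lambda_i+i-1,\qquad K=\{k_1,\dots,k_\ell\},\qquad u_i=h_{k_i},\qquad
  \pi(m)=\prod_{i=1}^\ell 2(k_i-m).
\]
The $k_i$ are distinct, so $\pi$ has simple zeros and the Wronskian
$\eta=\Wr[u_1,\dots,u_\ell]$ is a nonzero polynomial. Let $\tu_j$ be the same
Wronskian with $u_j$ left out, the empty Wronskian being $1$. The two operators
of \cite{GKKM} are
\begin{align}
  Ay&=\Wr[u_1,\dots,u_\ell,y],\label{eq:A}\\
  By&=w^{-1}\eta^{-\ell}\Wr[\tu_\ell,\dots,\tu_1,wy].\label{eq:B}
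\end{align}
In \cite{GKKM} the $\tu_j$ are listed in increasing order and there is a factor
$(-1)^{\lfloor\ell/2\rfloor}$. Reversing the order absorbs that sign. The
coefficients of $A$ are polynomials and those of $B$ are rational functions.

The exceptional Hermite polynomials are
\[
  \hh(n,x)=Ah_{n+\ell-N},\qquad n\ge N-\ell .
\]
Such a polynomial is zero exactly when $n+\ell-N\in K$. Their span is
$\cU=A\,\C[x]$.

\section{The Map $\flat$}

Let $\Theta$ be the shift $(\Theta a)(n)=a(n+1)$, and let
\[
  \Delta=\tfrac12\Theta+n\,\Theta^{-1},\qquad \Gamma=2n\,\Theta^{-1}.
\]
In both operators the coefficient of $\Theta^{-1}$ vanishes at $n=0$, so both
act on sequences indexed by $\N_0$. For the sequence $h=(h_m)_{m\ge0}$,
equation \eqref{eq:rec} says that $xh=\Delta h$ and $\partial h=\Gamma h$,
where $\partial=d/dx$.

\begin{definition}
Let $\flat$ be the linear map on $\C[x,\partial]$ with
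$\flat(x^i\partial^j)=\Gamma^j\Delta^i$.
\end{definition}

Since $x$ commutes with $\Gamma$, we have, as in \cite{GKKM},
$x^i\partial^jh=x^i\Gamma^jh=\Gamma^jx^ih=\Gamma^j\Delta^ih$. Therefore, if
$Q\in\C[x,\partial]$ and we write $\flat(Q)=\sum_jb_j(n)\Theta^j$, a finite sum
with polynomial coefficients, then
\begin{equation}\label{eq:flat}
  Qh_m=\sum_jb_j(m)h_{m+j}\qquad(m\ge0),
\end{equation}
and $b_j(m)=0$ whenever $m\ge0>m+j$. No other property of $\flat$ will be used.

\section{Wronskian Lemma and Eigenvalue Equation}

The identities in the following lemma are classical \cite{Muir}, and the last
of them is Jacobi's.

\begin{lemma}\label{lem:wr}
Let $g\ne0$ and $y_1,\dots,y_s$ be meromorphic functions. Put
$W=\Wr[y_1,\dots,y_s]$, and let $\ty_j$ be this Wronskian with $y_j$ left out.
Then
\begin{align}
  \Wr[gy_1,\dots,gy_s]&=g^sW,\label{eq:W1}\\
  \Wr[1,y_1,\dots,y_s]&=\Wr[y_1',\dots,y_s'],\label{eq:W2}\\
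  \Wr\bigl[\Wr[y_1,g],\dots,\Wr[y_s,g]\bigr]
    &=g^{s-1}\Wr[y_1,\dots,y_s,g],\label{eq:W3}\\
  \Wr[\ty_s,\dots,\ty_1]&=W^{s-1}\qquad(W\neq0).\label{eq:W4}
\end{align}
\end{lemma}

\begin{proof}
The Leibniz rule and row operations give \eqref{eq:W1}, and expansion along the
first column gives \eqref{eq:W2}. Since $\Wr[y_i,g]=-g^2(y_i/g)'$, these two
identities turn the left side of \eqref{eq:W3} into
$(-1)^sg^{s-1}\Wr[g,y_1,\dots,y_s]$, which is the right side.

For \eqref{eq:W4}, let $z_j=(-1)^{s-j}\ty_j$ and
$M_{a,b}=\sum_jy_j^{(a)}z_j^{(b)}$. Cofactor expansion gives $M_{a,0}=0$ for
$a<s-1$ and $M_{s-1,0}=W$. From $M_{a,b+1}=M_{a,b}'-M_{a+1,b}$ we get, by
induction on $b$, that $M_{a,b}=(-1)^bM_{a+b,0}$ for $a+b\le s-1$. So the
matrix $(M_{a,b})_{0\le a,b<s}$ vanishes above its antidiagonal, has
antidiagonal entries $(-1)^bW$, and has determinant $W^s$. By the product rule
for determinants this equals $W\Wr[z_1,\dots,z_s]$. Finally, the signs in the
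$z_j$ multiply to $(-1)^{s(s-1)/2}$, which is the sign of reversing $s$
columns.
\end{proof}

\begin{prop}\label{prop:BA}
For every $m\ge0$ we have $BAh_m=\pi(m)h_m$.
\end{prop}

\begin{proof}
If $m\in K$, both sides are zero. Otherwise put $\rho=wh_m$ and
$F_i=w\Wr[u_i,h_m]$. By \eqref{eq:ode},
\[
  F_i'=u_i(wh_m')'-(wu_i')'h_m=2(k_i-m)\,\rho\,u_i .
\]
Consider the list $1,F_1,\dots,F_\ell$. By \eqref{eq:W1}--\eqref{eq:W3}, its
Wronskian is
\begin{align*}
  &\pi(m)\,\rho^{\ell}\,\eta &&\text{with nothing left out},\\
  &\frac{\pi(m)}{2(k_j-m)}\,\rho^{\ell-1}\,\tu_j &&\text{with $F_j$ left out},\\
  &\rho^{\ell-1}\,wAh_m &&\text{with $1$ left out}.
\end{align*}
Jacobi's identity \eqref{eq:W4} for this list, simplified by \eqref{eq:W1},
therefore reads
\[
  \pi(m)^{\ell-1}\rho^{\ell^2-1}\Wr[\tu_\ell,\dots,\tu_1,wAh_m]
  =\pi(m)^{\ell}\rho^{\ell^2}\eta^\ell .
\]
Divide by $\pi(m)^{\ell-1}\rho^{\ell^2-1}w\eta^\ell$ and compare with
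\eqref{eq:B}.
\end{proof}

\section{The Stabilizer and Recurrence Relations}

\begin{definition}
The stabilizer ring is $\cS=\{f\in\C[x]: f\,\cU\subset\cU\}$.
\end{definition}

We can now prove the main theorem of \cite{GKKM}, together with the facts
needed for its formula to make sense.

\begin{theorem}\label{thm:main}
Let $f\in\cS$. Then $B\circ f\circ A\in\C[x,\partial]$. The coefficients of the
difference operator
\[
  \Deltahat=\Theta^{\ell-N}\circ\flat(B\circ f\circ A)\circ\frac1{\pi(n)}
  \circ\Theta^{N-\ell}
\]
are rational functions of $n$ with no pole at any integer $n\ge N-\ell$, and
for all such $n$
\[
  \Deltahat\,\hh(n,x)=f(x)\,\hh(n,x).
\]
\end{theorem}

\begin{proof}
Put $Q=B\circ f\circ A$. Since $f\in\cS$, for each $m\ge0$ there is a finite
expansion
\begin{equation}\label{eq:exp}
  fAh_m=\sum_{r\ge0}c_{m,r}\,Ah_r .
\end{equation}
Applying $B$ and using Proposition~\ref{prop:BA}, we obtain
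\begin{equation}\label{eq:Qh}
  Qh_m=\sum_{r\ge0}c_{m,r}\,\pi(r)\,h_r .
\end{equation}
Thus $Q=\sum_iq_i(x)\partial^i$ maps polynomials to polynomials. As
$r!\,q_r=Qx^r-\sum_{i<r}q_i\,\partial^ix^r$, induction on $r$ shows that every
$q_r$ is a polynomial.

Write $\flat(Q)=\sum_jb_j(n)\Theta^j$. Then
\[
  \Deltahat=\sum_j\gamma_j(n+\ell-N)\,\Theta^j,\qquad\text{where}\quad
  \gamma_j(m)=\frac{b_j(m)}{\pi(m+j)} .
\]
Fix $m=n+\ell-N\ge0$, and set $c_{m,r}=0$ for $r<0$. Comparison of
\eqref{eq:flat} with \eqref{eq:Qh} gives
\[
  b_j(m)=c_{m,m+j}\,\pi(m+j)\qquad\text{for all }j .
\]
If $m+j\notin K$, this says that $\gamma_j(m)=c_{m,m+j}$. If $m+j\in K$, it
says that $b_j(m)=0$. In that case $\gamma_j$ is regular at $m$, because the
zeros of $\pi$ are simple, and its value multiplies $Ah_{m+j}=0$. Hence
\eqref{eq:exp} is the identity $fAh_m=\sum_j\gamma_j(m)Ah_{m+j}$, which is the
assertion.
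\end{proof}

\begin{remark}
There are no other recurrence relations of this type. If a polynomial $f$
admits expansions \eqref{eq:exp} for all $m\ge0$, then $f\in\cS$ by definition,
and the proof shows that the coefficient of each nonzero $Ah_r$ is
$\gamma_{r-m}(m)$.
\end{remark}

The proof of the main theorem is now complete. To apply it one wants explicit
elements of $\cS$. The following criterion is stated in \cite{GKKM}. We prove
it by variation of constants, in the manner of \cite{Reach}.

\begin{prop}\label{prop:stab}
Every polynomial $f$ whose derivative is a multiple of $\eta$ lies in $\cS$.
\end{prop}

\begin{proof}
Given $p\in\C[x]$, solve the linear system
\[
  \sum_{i=1}^\ell a_iu_i^{(r)}=p^{(r)},\qquad 0\le r<\ell,
\]
for rational functions $a_i$. By Cramer's rule each $\eta a_i$ is a polynomial,
so there are polynomials $d_i$ with $d_i'=f'a_i$. The polynomial
$q=fp-\sum_id_iu_i$ satisfies
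\[
  q^{(r)}=fp^{(r)}-\sum_id_iu_i^{(r)},\qquad 0\le r\le\ell,
\]
because the additional term $f'\bigl(p^{(r)}-\sum_ia_iu_i^{(r)}\bigr)$ produced
by each differentiation is zero. Column operations in the determinant
\eqref{eq:A} now give $fAp=Aq\in\cU$.
\end{proof}

\section{Example}

We illustrate the theorem in a case where $\eta$ has a multiple zero. Take
$\lambda=(1,2)$, so that $K=\{1,3\}$ and $N=3$. With $E=x\partial$ one finds
\[
  \eta=32x^3,\qquad A=32x(E-1)(E-3),\qquad \pi(m)=4(m-1)(m-3).
\]
Hence $\cU$ is spanned by $x$, $x^3$ and the $x^r$ with $r\ge5$. In particular
$f=x^2$ belongs to $\cS$, although $\eta$ does not divide $f'$. Calculation
gives
\begin{align*}
  B\circ f\circ A&=\partial^2(E+2)(E-3)+4(x^2-E-2)(E-1)(E-3),\\
  \flat(B\circ f\circ A)
    &=(n-1)(n-3)\bigl(\Theta^2+4n-6+4n(n-5)\Theta^{-2}\bigr).
\end{align*}
For $\hh(n,x)=\Wr[h_1,h_3,h_{n-1}]$ and $n\ge1$, Theorem~\ref{thm:main} yields
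\[
  x^2\hh(n,x)=\frac{n-4}{4n}\,\hh(n+2,x)+\Bigl(n-\frac52\Bigr)\hh(n,x)
  +(n-1)(n-2)\,\hh(n-2,x).
\]
At $n=2$ the first coefficient arises from a quotient of the form $0/0$. It is
finite and multiplies $\hh(4,x)=0$, as in the proof of the theorem.

This example also explains why we have reproved Proposition~\ref{prop:stab}.
The argument in the preprint version of \cite{GKKM} uses the claim that
divisibility of $2\eta'(xp-p')+\eta''p$ by $\eta$ imposes $N$ independent
conditions on a polynomial $p$. Here $N=3$, but the only condition is $p(0)=0$.
The proof given above is unaffected by multiple zeros.

\section{Closing Remarks}

The proof of Proposition~\ref{prop:BA} uses only the Sturm--Liouville form of
the Hermite equation. Let $\sigma$ and $w$ be any nonzero meromorphic functions
on a domain, and suppose that nonzero functions $y,u_1,\dots,u_\ell$ satisfy
\[
  (\sigma wy')'=\varepsilon wy,\qquad (\sigma wu_i')'=\varepsilon_iwu_i,
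\]
with $\varepsilon,\varepsilon_1,\dots,\varepsilon_\ell$ distinct. The same
computation with $F_i=\sigma w\Wr[u_i,y]$ gives
\[
  \Wr[\tu_\ell,\dots,\tu_1,\sigma^\ell wAy]
  =\prod_{i=1}^\ell(\varepsilon-\varepsilon_i)\;w\,\eta^\ell\,y .
\]
The corresponding eigenvalue equation for the Laguerre and Jacobi operators can
therefore also be obtained without a Darboux chain.

\begin{thebibliography}{99}

\bibitem{BS} V.~G. Bagrov and B.~F. Samsonov, \emph{Darboux transformation,
factorization, supersymmetry in one-dimensional quantum mechanics}, Teoret.
Mat. Fiz. \textbf{104} (1995), 356--367.

\bibitem{Crum} M.~M. Crum, \emph{Associated Sturm--Liouville systems}, Quart.
J. Math. Oxford (2) \textbf{6} (1955), 121--127.

\bibitem{Duran} A.~J. Dur\'an, \emph{Higher order recurrence relation for
exceptional Charlier, Meixner, Hermite and Laguerre orthogonal polynomials},
arXiv:1409.4697.

\bibitem{GGM} D. G\'omez-Ullate, Y. Grandati and R. Milson, \emph{Rational
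extensions of the quantum harmonic oscillator and exceptional Hermite
polynomials}, J. Phys. A \textbf{47} (2014), 015203; arXiv:1306.5143.

\bibitem{GKKM} D. G\'omez-Ullate, A. Kasman, A.~B.~J. Kuijlaars and R. Milson,
\emph{Recurrence relations for exceptional Hermite polynomials}, J. Approx.
Theory \textbf{204} (2016), 1--16; arXiv:1506.03651.

\bibitem{KM} A. Kasman and R. Milson, \emph{The adelic Grassmannian and
exceptional Hermite polynomials}, arXiv:2006.10025.

\bibitem{KR} A. Kasman and M. Rothstein, \emph{Bispectral Darboux
transformations: the generalized Airy case}, Physica D \textbf{102} (1997),
159--176.

\bibitem{MT} H. Miki and S. Tsujimoto, \emph{A new recurrence formula for
generic exceptional orthogonal polynomials}, J. Math. Phys. \textbf{56} (2015),
033502.

\bibitem{Muir} T. Muir, \emph{A Treatise on the Theory of Determinants},
revised by W.~H. Metzler, Dover, New York, 1960.

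\bibitem{Odake2} S. Odake, \emph{Recurrence relations of the multi-indexed
orthogonal polynomials: II}, arXiv:1410.8236.

\bibitem{Odake3} S. Odake, \emph{Recurrence relations of the multi-indexed
orthogonal polynomials: III}, arXiv:1509.08213.

\bibitem{Reach} M. Reach, \emph{Generating difference equations with the
Darboux transformation}, Commun. Math. Phys. \textbf{119} (1988), 385--402.

\bibitem{STZ} R. Sasaki, S. Tsujimoto and A. Zhedanov, \emph{Exceptional
Laguerre and Jacobi polynomials and the corresponding potentials through
Darboux--Crum transformations}, arXiv:1004.4711.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, Amer. Math. Soc.
Colloq. Publ. \textbf{23}, 1939.

\end{thebibliography}

\end{document}
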